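# Minimal Direct Gauge Mediation with an Axion: CP Safety and a Slepton Test at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

Minimal direct gauge mediation is CP safe only in rigid supersymmetry, and current Higgs mass calculations push its stau beyond the reach of the LHC. We address both problems by imposing a Peccei–Quinn symmetry on its supersymmetry breaking field. With no additional field or continuous parameter, this removes the supergravity CP phase and solves the strong CP problem. Generic Planck-suppressed Kähler couplings induce no electric dipole moment at first order in the gravitino mass, up to effects of fermion mixing. The slepton lifetime is fixed by the superparticle masses and the axion decay constant. For one adjoint messenger with unequal integer charges, we prove at one loop that the next-to-lightest superparticle is a charged slepton lighter than 0.092 times the stop mass, for messenger scales of $10^7$–$10^{12}$ GeV. Stops up to 13 TeV then imply a slepton within the projected reach of the high-luminosity LHC.

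## 1 Introduction

Gauge mediation explains why the superparticles of the minimal supersymmetric Standard Model (MSSM) respect flavor. A particularly economical version is the minimal direct gauge mediation (MDGM) of Hamaguchi, Ibe, Yanagida and Yokozaki [1]. It has one supersymmetry (SUSY) breaking field, one messenger pair and a bare $\mu$-term. Ref. [1] found that the Higgs mass requires stops of 5–6 TeV, and that the next-to-lightest superparticle (NLSP) can be a long-lived stau below 1.0–1.2 TeV.

Two developments have weakened this result. First, supergravity adds a complex term of order the gravitino mass $m_{3/2}$ to the Higgs $B$ parameter [2]. Ref. [1] found a conflict with the electron electric dipole moment (EDM) at $m_{3/2}\sim0.1$ GeV. The limit $|d_e|<4.1\times10^{-30}\,e\,$cm [3] lowers this to about 5 MeV for the same spectrum. Second, newer calculations require stops above 10 TeV when their mixing vanishes [4, 5]. The stau then moves to roughly 2 TeV, while the projected LHC reach is 1.1–1.2 TeV [6].

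In this paper we make the imaginary part of the SUSY breaking field the QCD axion. All flavor-diagonal phases then align, including those from supergravity, for arbitrary messenger charges. The freedom to choose these charges allows light sleptons and heavy stops with a single SUSY breaking field. We derive an upper bound on the slepton mass, and we show that electroweak symmetry breaking (EWSB) works with a bare $\mu$-term. All of the analysis is analytic.

Several ingredients are known. We take the combination of a constant superpotential [7] and a shift symmetry from the CP-safe *gravity* mediation of Iwamoto, Yanagida and Yokozaki [8]. That model has an axion decay constant near $10^{16}$ GeV and assumes flavor universality. Messenger masses exponential in an axion superfield appear in axion mediation [9], which also considers the axino as the goldstino. Other links between axions and gauge mediation are given in Refs. [10]. The closest CP-safe gauge mediation model is that of Ibe, Kobayashi, Nakayama and Shirai [11], which builds on Ref. [12]. It needs small messenger couplings and two SUSY breaking sectors to obtain light sleptons, and it does not remove the strong CP phase. Adjoint messengers were used to split colored from uncolored superparticles in Ref. [13]. To our knowledge, no earlier gauge mediation model removes both phases with the field content of the MDGM.

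Section 2 presents the model and its CP properties. Section 3 gives the LHC predictions, and Section 4 discusses their limitations. The longer derivations are in the appendices.

## 2 Putting a Peccei–Quinn Symmetry on Gauge Mediation

In supergravity the MDGM is defined by

$$K=Z^\dagger Z-\frac{(Z^\dagger Z)^2}{4\Lambda^2},\qquad W=W_0-\mu_Z^2Z+(kZ+M_{\rm mess})\bar\Psi\Psi+\mu H_uH_d . \tag{1}$$

There are five complex parameters and only four rephasings, those of $Z$, $\bar\Psi\Psi$, $H_uH_d$ and the superspace coordinate. The phase

$$\delta=\arg\frac{kW_0}{M_{\rm mess}\,\mu_Z^2} \tag{2}$$

is therefore physical. It is the source of the EDM mentioned above.

We impose the Peccei–Quinn (PQ) symmetry [14]

$$Z\to Z+i\alpha f,\qquad \bar\Psi_i\Psi_i\to e^{-iq_i\alpha}\,\bar\Psi_i\Psi_i , \tag{3}$$

with integer $q_i$ and neutral MSSM fields. Each messenger pair carries its own conserved number, or a parity if its representation is real. With $x=Z+Z^\dagger$, the model is

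$$K=K_0(x)+\sum_\Phi\Phi^\dagger\Phi,\qquad W=W_0+\sum_i\mathcal M_i\,e^{q_iZ/f}\,\bar\Psi_i\Psi_i+\mu H_uH_d+W_{\rm Yukawa}, \tag{4}$$

where $\Phi$ runs over the MSSM and messenger fields.

The potential of $Z$ is

$$V=e^{K_0/M_P^2}\,\frac{|W_0|^2}{M_P^4}\left(\frac{K_0'^{\,2}}{K_0''}-3M_P^2\right). \tag{5}$$

We place its minimum at $x=0$ and normalize $K_0(0)=0$ and $K_0''(0)=1$. The usual tuning of the cosmological constant gives $K_0'(0)=\sqrt3M_P$. An explicit example, with $\Lambda\ll M_P$, is

$$K_0'(x)=\frac{\sqrt3M_P}{1-\dfrac{\Lambda}{\sqrt3M_P}\arctan\dfrac x\Lambda},\qquad \frac{K_0'^{\,2}}{K_0''}=3M_P^2\left(1+\frac{x^2}{\Lambda^2}\right). \tag{6}$$

Here $V\ge0$, with equality only at $x=0$. An $R$ rotation makes $W_0$ real and negative, so that

$$F\equiv F^Z=-\frac{\sqrt3\,W_0}{M_P}=\sqrt3\,m_{3/2}M_P>0 . \tag{7}$$

The real part of $Z$ has mass $2F/\Lambda$. The imaginary part is flat in perturbation theory, and the fermion is the goldstino. The messenger scalars are not tachyonic if $|\mathcal M_i|>|q_i|F/f$. As in Ref. [1], the vacuum is metastable once messenger directions are included. The instability lies at a distance of order $f$, so the bounce action is of order $f^4/F^2$, which is very large below.

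Eq. (4) is no larger than the MDGM. Classically, a Kähler transformation removes the term $\sqrt3M_Px$ from $K_0$ and multiplies $W$ by $e^{\sqrt3Z/M_P}$. For one messenger pair, expansion in $Z$ then reproduces the superpotential of Eq. (1), with $\mu_Z^2=F$ and $k=qM_{\rm mess}/f$. The stabilizing quartic term becomes $-x^4/12\Lambda^2$. The five real parameters $(|W_0|,\Lambda,f,M_{\rm mess},\mu)$ replace $(\mu_Z,\Lambda,k,M_{\rm mess},\mu)$. Since $k/M_{\rm mess}$ and $W_0/\mu_Z^2$ are now real, $\sin\delta=0$.

This cancellation holds for any messenger content. We make each $\mathcal M_i$ real by rotating $\bar\Psi_i\Psi_i$, and $\mu$ real by rotating $H_uH_d$. We set ${\rm Im}\langle Z\rangle=0$ by the transformation (3). These rotations only shift the $\theta$ angles. Apart from those angles and the Cabibbo–Kobayashi–Maskawa (CKM) phase, Eq. (4) is then invariant under CP with $Z\to Z^\dagger$, and so is the SUSY breaking background (7). The SUSY breaking, messenger and supergravity sectors therefore generate no CP phase of their own at any order in perturbation theory. The remaining QCD angle is relaxed by the axion.

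The protection survives Planck-suppressed couplings of $Z$ to the MSSM. Appendix A allows all such Kähler terms bilinear in MSSM fields and compatible with Eq. (3), with arbitrary flavor structure and phases. It shows that, for vanishing quark mixing and neutrino masses,

$$d_e,\ d_q=O(m_{3/2}^2). \tag{8}$$

The term linear in $m_{3/2}$, which bounds the messenger scale in Refs. [1, 2], is absent.

Let us turn to the spectrum. Denote by $N_n^i$ the messenger index of pair $i$ for the gauge group $n=1,2,3$, normalized to one for ${\bf5}+\bar{\bf5}$. Define

$$G_n=\sum_iN_n^iq_i,\qquad S_n=\sum_iN_n^iq_i^2,\qquad M_{\rm eff}=F/f .$$

For a common messenger mass $M_{\rm mess}\gg|q_i|M_{\rm eff}$, the standard formulae [15] give

$$M_n=\frac{\alpha_n}{4\pi}G_nM_{\rm eff},\qquad m_\phi^2=2\sum_nC_n^\phi\left(\frac{\alpha_n}{4\pi}\right)^2S_nM_{\rm eff}^2,\qquad A=B=0 \tag{9}$$

at that scale. Here $C_n^\phi$ are the quadratic Casimirs. Terms of order $m_{3/2}$ are negligible for the masses.

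Writing ${\rm Im}\,Z=a/\sqrt2$, the messenger masses shift the QCD angle by $G_3a/\sqrt2f$. Thus $a$ is a KSVZ axion [16] with $f_a=\sqrt2f/|G_3|$. The same coefficient $G_3$ sets the gluino mass, as in Ref. [9]. Because $Z$ is the only source of SUSY breaking, we obtain

$$m_{3/2}=\frac{4\pi|M_3|}{\alpha_3}\,\frac{f_a}{\sqrt6M_P}\simeq0.30\ {\rm GeV}\left(\frac{|M_3|}{10\ {\rm TeV}}\right)\left(\frac{f_a}{10^{12}\ {\rm GeV}}\right). \tag{10}$$

The ratio $M_3/\alpha_3$ is scale independent at one loop, and we used $\alpha_3(10\ {\rm TeV})=1/14$. Eq. (10) contains no messenger mass, charge or multiplicity.

## 3 Axionic Direct Gauge Mediation at the LHC

If the charges commute with $SU(5)$, the superparticle spectrum is that of Ref. [1]. The PQ symmetry also allows unequal charges without any new phase.

Consider one adjoint messenger,

$${\bf24}=({\bf8},{\bf1})_0+({\bf1},{\bf3})_0+({\bf3},{\bf2})_{-5/6}+(\bar{\bf3},{\bf2})_{5/6}+({\bf1},{\bf1})_0,$$

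with a common mass, which preserves one-loop gauge coupling unification. We give the octet bilinear the charge $q$ and the other bilinears the charge 1. Then

$$(G_1,G_2,G_3)=(5,\,5,\,3q+2),\qquad (S_1,S_2,S_3)=(5,\,5,\,3q^2+2). \tag{11}$$

For given $q$, the spectrum depends on the same two continuous parameters as in Ref. [1], $M_{\rm eff}$ and $M_{\rm mess}$.

We use the one-loop renormalization group (RG) equations with the boundary conditions (9), and we drop terms of order $m_Z^2$. Masses are evaluated at $Q_0=10$ TeV, where we take $(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})=(56,32,14)$. We define $m_{\tilde t}=(m_{Q_3}^2m_{U_3}^2)^{1/4}$ and $\rho_p=y_p^2/g_3^2$ for $p=t,b,\tau$.

**The slepton bound.** Let $q\ge4$ and $10^7\ {\rm GeV}\le M_{\rm mess}\le10^{12}$ GeV. Suppose that between $Q_0$ and $M_{\rm mess}$

$$0.5\le\rho_t\le0.7,\qquad \rho_b,\ \rho_\tau\le0.7 . \tag{12}$$

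For orientation, $\rho_t(Q_0)\simeq0.65$, and $\rho_b(Q_0)=0.7$ corresponds to $\tan\beta\sim60$. Appendix B shows that, whenever EWSB occurs without tachyons, the NLSP is a charged slepton and

$$m_{\rm NLSP}\le m_{\tilde e_R}=\frac{\eta}{3q+2}\,M_3\le\frac{\eta}{0.72\,(3q+2)}\;m_{\tilde t}, \tag{13}$$

where

$$\eta=70\left[\frac{116}{275}\,\alpha_1(M_{\rm mess})^2-\frac2{11}\,\alpha_1(Q_0)^2\right]^{1/2}\le1.121 . \tag{14}$$

The resulting upper bounds on $m_{\rm NLSP}/m_{\tilde t}$ are as follows.

| $M_{\rm mess}$ (GeV) | $\eta$ | $q=4$ | $q=5$ | $q=6$ |
|---|---|---|---|---|
| $10^{8}$ | 0.824 | 0.082 | 0.068 | 0.058 |
| $10^{10}$ | 0.957 | 0.095 | 0.079 | 0.067 |
| $10^{12}$ | 1.120 | 0.112 | 0.092 | 0.078 |

The corresponding ratio in Ref. [1] is about 0.2, and part of that parameter space has a neutralino NLSP. Here the NLSP is charged throughout the stated range.

**Electroweak symmetry breaking.** Since $B$ vanishes at the messenger scale, $\tan\beta$ is determined rather than free [1, 17]. We must therefore check that Eq. (13) describes a nonempty region. Appendix C proves that for $q=5$ and $M_{\rm mess}=10^{12}$ GeV a solution exists that satisfies Eq. (12), with

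$$6<\tan\beta<20,\qquad m_{\tilde e_R}=0.066\,M_3<0.083\,m_{\tilde t},\qquad |\mu|\tan\beta<9.7\,M_3 . \tag{15}$$

An approximate evaluation gives $\tan\beta\simeq12$. The messenger coupling $qM_{\rm mess}/f$ is below one for $f_a\gtrsim4\times10^{11}$ GeV.

Light staus with large $\mu\tan\beta$ can destabilize the electroweak vacuum. The metastability condition of Ref. [18] is a fit valid for stau soft masses $m_L,m_R\le2$ TeV. In our mass range it is satisfied if

$$|\mu|\tan\beta<56.9\sqrt{m_Lm_R}+57.1\,(m_L+1.03\,m_R)-12.8\ {\rm TeV},$$

since its remaining terms have a positive sum there. Appendix C gives $m_L>0.108M_3$ and $m_R>0.054M_3$. For $M_3=12$–$18$ TeV the right-hand side exceeds $12.6M_3$. This leaves room for the tightening of about 10% that Ref. [18] finds at $\tan\beta\sim20$.

**Lifetime and reach.** The slepton decays to a lepton and the goldstino with $\Gamma=m_{\rm NLSP}^5/16\pi F^2$. Eq. (10) then gives

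$$c\tau=8\pi\left(\frac{4\pi M_3}{\alpha_3}\right)^2\frac{f_a^2}{m_{\rm NLSP}^5}\simeq15\ {\rm m}\left(\frac{M_3}{10\ {\rm TeV}}\right)^2\left(\frac{f_a}{10^9\ {\rm GeV}}\right)^2\left(\frac{1\ {\rm TeV}}{m_{\rm NLSP}}\right)^5 . \tag{16}$$

For $q=5$, Eq. (13) implies

$$c\tau\ge35\ {\rm m}\left(\frac{f_a}{10^9\ {\rm GeV}}\right)^2\left(\frac{1\ {\rm TeV}}{m_{\rm NLSP}}\right)^3 . \tag{17}$$

Neutron star cooling limits the KSVZ axion mass to 16 meV [19]. With $m_a=5.70\ \mu{\rm eV}\,(10^{12}\ {\rm GeV}/f_a)$ [20], this means $f_a>3.5\times10^8$ GeV. A 1 TeV slepton therefore has $c\tau>4$ m. The long lifetime, a choice of parameters in Ref. [1], is here a prediction. For $f_a>4\times10^9$ GeV and $m_{\rm NLSP}\le1.2$ TeV, we have $c\tau>300$ m, so the slepton is stable on detector scales.

Every Drell–Yan pair of $\tilde e_R$ or $\tilde\mu_R$ then ends in two heavy charged tracks, either directly or after decays to a lighter stau. CMS excludes a single long-lived right-handed stau below 0.52 TeV [21]. The projected exclusion reach at $3\ {\rm ab}^{-1}$ is 1.1 TeV for one right-handed flavor and 1.2 TeV for two [6]. By Eq. (13), 1.2 TeV covers stops up to 13 TeV for $q=5$ and up to 15 TeV for $q=6$, at every messenger scale in the stated range.

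## 4 Discussions and Conclusions

A PQ symmetry on the SUSY breaking field removes both the supergravity phase and the strong CP phase of the MDGM, with no additional field or continuous parameter. With one adjoint messenger, it also gives a long-lived charged slepton more than ten times lighter than the stops for $q\ge5$. The stable slepton search thus remains a test of the model for the heavy stops now indicated by the Higgs mass.

Collider and axion measurements can also be compared directly. The slepton lifetime and the superparticle masses determine $f_a$ through Eq. (16). The anomaly ratio in the axion–photon coupling is $E/N=(G_2+\frac53G_1)/G_3$, which equals $40/51$ for $q=5$.

The results have the following limitations.

- **Higgs mass.** We have not recomputed it. Eq. (13) bounds a ratio of masses, and the stop scale is taken from Refs. [4, 5]. It is sensitive to the top mass, to $\tan\beta$ and to $A_t$.
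- **Higher orders.** Eqs. (13) and (15) are one-loop statements. Degenerate heavy squarks add $\frac{12}5g_1^2(3y_t^2+\frac92g_2^2+\frac{39}{10}g_1^2)\,m_{\tilde q}^2/(16\pi^2)^2$ to $dm_{\tilde e_R}^2/d\ln Q$ at two loops [22]. We estimate that this lowers $m_{\tilde e_R}^2$ by about a quarter at the point (15). The effect strengthens the upper bound, but its relative size grows as $q^2$, so $q$ should not be much larger than 6.
- **Ultraviolet completion.** Like Eq. (1), the model is an effective theory. We assume that the PQ symmetry is broken only by anomalies, and we do not derive $K_0$. The charges in Eq. (11) do not commute with $SU(5)$, so a unified completion must take the octet from a separate multiplet.
- **Cosmology.** For $f_a\sim10^{12}$ GeV the axion is a dark matter candidate, and Eq. (16) gives a slepton lifetime of order a second or less. Thermal gravitinos require a low reheating temperature or late dilution. We have not redone the dilution analysis of Ref. [1], and its keV gravitino region is removed by Eq. (10).

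## Appendix A: Supergravity Corrections to the Soft Terms

Under Eq. (3), the general Kähler potential bilinear in the matter fields is

$$K=K_0(x)+\Phi_i^\dagger\,\mathcal Z_{ij}(x)\,\Phi_j+\left[h(x)H_uH_d+{\rm h.c.}\right].$$

Here $\mathcal Z$ is Hermitian with $\mathcal Z(0)=1$, and $h$ is complex. Both vary on the scale $M_P$. Messenger number forbids mixing of the messengers. Holomorphy and Eq. (3) forbid any $Z$ dependence in the MSSM superpotential. A gauge kinetic function can contain only a term linear in $Z$ with a real coefficient, which conserves CP.

The auxiliary field of the chiral compensator is

$$F_\varphi=\frac{W_0^*}{M_P^2}+\frac{K_0'F}{3M_P^2}=0,$$

by Eq. (7), as also found in Ref. [8]. SUSY breaking therefore enters only through $Z=\theta^2F$. The matter kinetic terms are

$$\int d^4\theta\left[\Phi^\dagger\hat{\mathcal Z}(x)\Phi+\left(\hat h(x)H_uH_d+{\rm h.c.}\right)\right],$$

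where a hat denotes multiplication by $e^{-K_0/3M_P^2}$.

Set $\Gamma=\hat{\mathcal Z}'(0)$. This matrix is Hermitian, and $F\Gamma=O(m_{3/2})$. The redefinition $\Phi\to(1-\theta^2F\Gamma)\Phi$ removes the terms linear in $\theta^2$ from the kinetic function and gives

$$
\begin{aligned}
\delta m^2&=F^2\big(\Gamma^2-\hat{\mathcal Z}''\big),\\
\delta(Ay)_e&=F\big(\Gamma_L^Ty_e+y_e\Gamma_E+\Gamma_{H_d}y_e\big),\\
\mu_{\rm eff}&=\mu+F\hat h',\\
\delta B&=F\big(\Gamma_{H_u}+\Gamma_{H_d}\big)-F^2\hat h''/\mu_{\rm eff}.
\end{aligned}\tag{18}
$$

The quark trilinear terms have the same form. The messenger parameter $q_iM_{\rm eff}$ is shifted by the real number $-F(\Gamma_{\Psi_i}+\Gamma_{\bar\Psi_i})$.

Rotate $H_uH_d$ so that $\mu_{\rm eff}$ is real, and diagonalize the Yukawa matrices with real entries. We expand in $m_{3/2}$ at fixed $M_{\rm eff}$. For vanishing quark mixing and neutrino masses, the zeroth-order theory conserves CP. It also conserves a separate $U(1)$ charge for each lepton and quark generation.

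At first order, Eq. (18) gives a real $\delta B$ and trilinear terms

$$\delta(Ay)_{ii}=Fy_i\left(\Gamma_{L,ii}+\Gamma_{E,ii}+\Gamma_{H_d}\right).$$

These are real because the $\Gamma$ matrices are Hermitian. The off-diagonal trilinear terms may be complex, but they carry generation charge. A single insertion of one cannot contribute to a neutral operator such as an EDM. Every remaining first-order term conserves CP, which proves Eq. (8) at any loop order.

With quark mixing restored, a first-order term must contain a CKM mixing angle. For the electron it also requires a closed quark or squark loop.

## Appendix B: Bounds on the Renormalization Group Evolution

We use the one-loop equations of Ref. [15], with $b_n=(33/5,1,-3)$. The hypercharge trace vanishes for Eq. (9) and stays zero. Define

$$s=\ln\frac{\alpha_3(Q)}{\alpha_3(M_{\rm mess})},\qquad r_n=\frac{\alpha_n}{\alpha_3},\qquad\kappa=\frac5{3q+2}\le\frac5{14}.$$

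The variable $s$ runs from 0 to $s_0=s(Q_0)$, with $0.211\le s_0\le0.4875$. At $10^{12}$ GeV, $\alpha_n^{-1}=(36.65,\,29.07,\,22.80)$. Hence $0.4375\le r_2\le0.785$ and $0.25\le r_1\le0.622$. In this appendix and the next, masses are in units of $M_3(Q)\propto e^s$.

Without Yukawa couplings the scalar masses are $\bar m_\phi^2=\sum_nC_n^\phi w_n$, where

$$w_n=\frac{2\left[(S_n+G_n^2/b_n)\,\alpha_n(M_{\rm mess})^2-(G_n^2/b_n)\,\alpha_n(Q)^2\right]}{G_3^2\,\alpha_3(Q)^2}. \tag{19}$$

The equality in Eq. (13) is $m_{\tilde e_R}^2=\frac35w_1(Q_0)$. Inserting the extreme values of the couplings gives

$$\tfrac43w_3=\tfrac89-d_qe^{-2s},\qquad d_q=\frac{8(12q-2)}{9(3q+2)^2}\le0.209,\qquad w_2\le0.47\kappa^2,\qquad w_1\le0.23\kappa^2 .$$

Define

$$\sigma_t=\bar m_H^2+\bar m_Q^2+\bar m_U^2,\qquad\sigma_b=\bar m_H^2+\bar m_Q^2+\bar m_D^2,\qquad\sigma_\tau=\bar m_H^2+\bar m_L^2+\bar m_E^2 .$$

Then $1.35\le\sigma_{t,b}\le1.89$ and $0\le\sigma_\tau\le0.12$.

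The full masses are

$$
\begin{aligned}
m_{Q_3}^2&=\bar m_Q^2-j_t-j_b, & m_{U_3}^2&=\bar m_U^2-2j_t, & m_{D_3}^2&=\bar m_D^2-2j_b,\\
m_{H_u}^2&=\bar m_H^2-3j_t, & m_{H_d}^2&=\bar m_H^2-3j_b-j_\tau, &&\\
m_{L_3}^2&=\bar m_L^2-j_\tau, & m_{E_3}^2&=\bar m_E^2-2j_\tau . &&
\end{aligned}
$$

With $a_p=-A_p/M_3$ and a prime for $d/ds$, the RG equations become

$$
\begin{aligned}
a_t'&=\tfrac{16}9+e_t-\tfrac13\rho_ba_b-(1+2\rho_t)a_t,\\
a_b'&=\tfrac{16}9+e_b-\tfrac13\rho_ta_t-\tfrac13\rho_\tau a_\tau-(1+2\rho_b)a_b,\\
a_\tau'&=e_\tau-\rho_ba_b-(1+\tfrac43\rho_\tau)a_\tau,\\
j_p'&=-2j_p+\tfrac13\rho_pX_p .
\end{aligned}\tag{20}
$$

All $a_p$ and $j_p$ vanish at $s=0$. Here

$$
\begin{aligned}
X_t&=\sigma_t+a_t^2-6j_t-j_b,\\
X_b&=\sigma_b+a_b^2-6j_b-j_t-j_\tau,\\
X_\tau&=\sigma_\tau+a_\tau^2-4j_\tau-3j_b .
\end{aligned}
$$

The electroweak sources are $e_p=\kappa(r_2^2+c_pr_1^2)$, with $(c_t,c_b,c_\tau)=(\frac{13}{45},\frac7{45},\frac35)$. They obey $0<e_{t,b}\le0.26$ and $0<e_\tau\le0.31$.

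We use an elementary comparison. Suppose $v'=g-(\lambda+\gamma)v$, with $\gamma\ge0$ and $v(0)=0$. Then $|v|\le\sup|g|\,(1-e^{-\lambda s})/\lambda$, and $v\ge0$ if $g\ge0$. In each step below we assume bounds on an initial interval and derive strictly stronger ones. By continuity they then hold up to $s_0$.

**Trilinear terms.** Assume $0\le a_{t,b}\le0.82$ and $|a_\tau|\le0.25$. By Eq. (12), the sources of $a_t$ and $a_b$ lie between 1.5 and 2.10. The source of $a_\tau$ is at most 0.58 in magnitude. Since $1-e^{-s}\le0.386$, we obtain $0<a_{t,b}\le0.811$ for $s>0$, and $|a_\tau|\le0.224$.

**Scalar masses.** Assume $0\le j_{t,b}\le0.15$ and $|j_\tau|\le0.04$. Then $X_{t,b}\ge1.35-1.05-0.04>0$, so $j_{t,b}$ stay positive. We also have

$$j_{t,b}'\le-2j_{t,b}+\frac{0.7}3\,(2.61-6j_{t,b}),\qquad\text{so}\qquad j_{t,b}\le0.18\,(1-e^{-3.4s})<0.146 .$$

The bound $|\sigma_\tau+a_\tau^2-3j_b|\le0.45$ gives $|j_\tau|<0.033$. Each third-generation squark therefore satisfies

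$$m^2\ge\tfrac89-0.209\,e^{-2s}-0.36\,(1-e^{-3.4s}).$$

The right-hand side decreases on $[0,0.4875]$ and exceeds $0.5186>0.72^2$ at the end point. Thus $m_{\tilde t}>0.72M_3$, which is the last inequality in Eq. (13).

**Identity of the NLSP.** It remains to exclude the neutral candidates.

- The bino and wino masses at $Q_0$ are $1.25/(3q+2)$ and $2.19/(3q+2)$. Both exceed $m_{\tilde e_R}$ by Eq. (14).
- With $\Delta=m_{H_d}^2-m_{H_u}^2$, the tree-level EWSB conditions are

$$\mu^2=-m_{H_u}^2+\frac{\Delta}{\tan^2\beta-1},\qquad|B\mu|\,(\tan\beta-\cot\beta)=\Delta . \tag{21}$$

  They require $\Delta\ge0$. From $\rho_t\ge0.5$ we have $j_t'\ge0.2-3j_t$, and so $j_t(s_0)>0.031$. Since $\bar m_H^2<0.05$, it follows that $|\mu|>0.2$, whereas $m_{\tilde e_R}<0.081$.
- At $Q_0$, Eq. (19) gives $w_2\ge0.076\kappa^2$ and $w_1\le0.084\kappa^2$. Hence $\bar m_L^2-\bar m_E^2=\frac34w_2-\frac9{20}w_1>0$, and the first two sneutrinos are heavier than $\tilde e_R$. If $j_\tau\ge0$, then $m_{L_3}^2>m_{E_3}^2$. If $j_\tau<0$, then $m_{L_3}^2>\bar m_E^2$. In both cases the tau sneutrino is heavier than a charged slepton.

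Left–right mixing only lowers the lighter stau. The NLSP is therefore a charged slepton no heavier than $\tilde e_R$.

## Appendix C: Electroweak Symmetry Breaking with a Bare $\mu$-Term

Take $q=5$ and $M_{\rm mess}=10^{12}$ GeV, so that $s_0=0.4875$ and $d_5=0.1784$. At $Q_0$ we have $\bar m_H^2=\bar m_L^2=0.01237$ and $\bar m_E^2=0.00434$.

For $6\le\tan\beta\le20$, we allow any Yukawa couplings at $Q_0$ that depend continuously on $\tan\beta$ and obey

$$0.63\le\rho_t\le0.67,\qquad y_b\le0.014/\cos\beta,\qquad y_\tau\le0.011/\cos\beta .$$

The last two inequalities leave room for threshold corrections. They give $\rho_b\le0.088$ and $\rho_\tau\le0.055$ at $Q_0$.

**Yukawa couplings.** With $u=s_0-s$,

$$
\begin{aligned}
d\ln\rho_t/du&=2\rho_t+\tfrac13\rho_b-c(u),\qquad c=\tfrac79+r_2+\tfrac{13}{45}r_1,\\
d\ln\rho_b/du&=2\rho_b+\tfrac13\rho_t+\tfrac13\rho_\tau-\tfrac79-r_2-\tfrac7{45}r_1,\\
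d\ln\rho_\tau/du&=\tfrac43\rho_\tau+\rho_b+1-r_2-\tfrac35r_1 .
\end{aligned}
$$

Since $dr_n/du=r_n(1+b_nr_n/3)$, the function $c$ is convex. Its tangent and chord give

$$1.287+0.61u\le c\le1.288+0.94u .$$

Assume $(\rho_t,\rho_b,\rho_\tau)\le(0.68,\,0.09,\,0.075)$. Then $\rho_b$ decreases with $u$. The logarithmic slope of $\rho_\tau$ is below 0.603, so $\rho_\tau<0.074$. That of $\rho_t$ is below $0.103-0.61u$, so $\rho_t<0.676$. The assumption therefore holds throughout.

For a lower bound on $\rho_t$, note that $d\rho_t^{-1}/du\le c\,\rho_t^{-1}-2$. The function $P(u)=1.59+0.05u+1.5u^2$ satisfies

$$dP/du\ge(1.288+0.94u)\,P-2 .$$

This holds at both end points, and the right side is convex while the left side is linear. Since $P(0)>1/0.63$, we conclude that $\rho_t\ge1/P$. In particular, $\rho_t\ge0.613$, $0.574$ and $0.507$ for $u\le0.15$, $0.3$ and $s_0$, respectively. This establishes Eq. (12).

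**The $B$ parameter.** Here $0.061\le e_t\le0.214$ and $e_\tau\le0.25$. Eq. (20) gives

$$0.768\,(1-e^{-2.36s})\le a_t\le1-e^{-2s},\qquad-0.029\le a_\tau\le0.097 .$$

The bino and wino terms in the RG equation for $B$ can be integrated exactly. The result is

$$B(s_0)=\int_0^{s_0}e^{s-s_0}\left(\rho_ta_t+\rho_ba_b+\tfrac13\rho_\tau a_\tau\right)ds-B_{\rm EW},$$

$$B_{\rm EW}=14\kappa\Big[3\alpha_2+\tfrac1{11}\alpha_1\Big]_{Q_0}^{M_{\rm mess}}=0.04247 .$$

Let

$$J(s)=\int_0^se^{s'}(1-e^{-2.36s'})\,ds'=e^s-1-\frac{1-e^{-1.36s}}{1.36}.$$

At $s=s_0-0.3$, $s_0-0.15$ and $s_0$, it equals 0.0407, 0.1308 and 0.2718. The top contribution is therefore at least

$$0.768\,e^{-s_0}\left[0.507(0.0407)+0.574(0.0901)+0.613(0.1410)\right]>0.0748 .$$

The bottom contribution is positive, and the tau contribution exceeds $-0.0003$. Thus $B>0.032$ over the whole interval of $\tan\beta$.

At $\tan\beta=6$, we have $\rho_b\le0.0081$. The upper bound on $a_t$ then gives

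$$B\le0.68\,(1-e^{-s_0})^2+0.003-B_{\rm EW}<0.062 .$$

**Higgs masses.** For $q=5$, $1.42\le\sigma_t\le1.848-0.356e^{-2s}$ and $\sigma_\tau\le0.079$. The comparison of Appendix B gives $j_b\le0.271\max\rho_b<0.025$ and $|j_\tau|<0.0007$. For $j_t$ we have

$$\frac{1.395}6-3j_t\ \le\ j_t'\ \le\ \frac{0.68}3\left[2.848-2.356e^{-2s}+e^{-4s}\right]-3.36j_t .$$

Integration gives $0.178\le\xi\le0.306$ for $\xi=3j_t(s_0)$. Hence $\Delta=\xi-3j_b-j_\tau$ is positive and below $\xi+0.001$. By the first of Eqs. (21), $\xi-0.0124\le\mu^2\le\xi$.

**Existence of a solution.** Consider the continuous function

$$\mathcal F=B\,|\mu|\,(\tan\beta-\cot\beta)-\Delta .$$

At $\tan\beta=20$,

$$\mathcal F\ge0.638\sqrt{\xi-0.0124}-\xi-0.001>0 .$$

The last expression is concave in $\xi$ and positive at both ends of its range. At $\tan\beta=6$, we have $\Delta\ge\xi-0.008$, and so

$$\mathcal F\le0.362\sqrt\xi-\xi+0.008<0 .$$

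Therefore $\mathcal F$ has a zero in between, where both conditions (21) hold.

At this solution,

$$|\mu|\tan\beta=\frac\Delta B+|\mu|\cot\beta<9.7 .$$

The stop masses obey $m_{U_3}^2>0.617$ and $m_{Q_3}^2>0.694$, so $m_{\tilde t}>0.8$. The stau soft masses obey $m_{E_3}>0.054$ and $m_{L_3}>0.108$. For $M_3\ge12$ TeV, the off-diagonal stau mass term is less than a third of $m_{L_3}m_{E_3}$, so there is no tachyon. This proves Eq. (15).

The value $\tan\beta\simeq12$ quoted in the text is only an estimate. It follows from freezing $\rho_t=0.63$ and $e_t=0.12$ and dropping $\rho_b$ and $\rho_\tau$, which gives $B\simeq0.043$ and $\xi\simeq0.28$.
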